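\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wM}{\widetilde M}
\newcommand{\bM}{\partial\widetilde M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Equality of periodic Lyapunov exponents]{A direct proof that equal periodic Lyapunov exponents force constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butler proved that a closed negatively curved manifold of dimension at least three has constant curvature if every closed geodesic has a single unstable Lyapunov exponent. We give a short proof. A trace estimate shows that the visual metrics on the boundary at infinity are M\"obius equivalent to a Euclidean metric. The Brunn--Minkowski inequality then bounds their volumes, and this bound determines the curvature. The proof uses neither the invariance principle, nor amenable reduction, nor Kanai's rigidity theorem, nor the theorem of Besson, Courtois and Gallot.
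\end{abstract}
\maketitle

\section{Introduction}

How much of the geometry of a negatively curved manifold can be read from the derivative of its geodesic flow? In constant curvature the flow expands all unstable directions at one rate. This paper concerns the converse, when the rates are known only along closed geodesics.

We begin with notation. Let $M$ be a closed connected smooth Riemannian manifold of negative sectional curvature and dimension $m=n+1\geq 3$. Its universal cover is $\wM$, its deck group is $\Gamma$, and $\bM$ is the boundary at infinity. The geodesic flow $g^t$ on the unit tangent bundle $SM$ has Anosov splitting $E^u\oplus E^c\oplus E^s$, and we put $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$.

\begin{thm}[Butler {\cite[Theorem 1.1]{Bu1}}]\label{main}
Assume that for each periodic point $v$ of $g^t$, of period $\ell$, the complex eigenvalues of $Dg^{\ell}\colon E^u_v\to E^u_v$ all have the same modulus. Then $M$ has constant curvature, and so is homothetic to a compact quotient of $H^m_\R$.
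\end{thm}

The modulus may depend on the orbit, Jordan blocks are allowed, and no pinching is assumed. We do not treat the other theorems of \cite{Bu1}, or the later work \cite{Bu2} on the remaining rank one symmetric spaces.

Butler first shows that the Anosov splitting is $C^1$. He then applies the continuous amenable reduction of Kalinin and Sadovskaya \cite{KS}, which rests on Zimmer's reduction theorem and on the invariance principle \cite{AV}. This gives an invariant flag in $E^u$, over a finite cover, with conformal quotients. The flag is trivial because $\bM$ carries no nontrivial invariant foliation \cite{Fo}. A theorem of Kanai \cite{Kan2} turns the resulting conformal structure into a $C^1$ conjugacy with the geodesic flow of a hyperbolic manifold. Finally, the minimal entropy theorem of Besson, Courtois and Gallot \cite{BCG} recovers the metric.

We keep the first step, which we deduce from general estimates of Kalinin \cite{Kal} and Hasselblatt \cite{Has}. It carries no rigidity, since its conclusion holds for all strictly $1/4$-pinched metrics. The rest is replaced by three direct arguments.
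\begin{enumerate}
\item Differentiating the Gromov product gives explicit affine charts on $\bM$. Their holonomy group is irreducible, and the periodic data bound its normalized traces. Hence the charts are conformally related.
\item The symmetry of the Gromov product then forces it to be the Euclidean one.
\item A visual metric has diameter at most one. By the Brunn--Minkowski inequality, its volume is therefore at most that of the round model. This volume is the integral of the Jacobian of the visual map, and the inequality $\log t\le t-1$ finishes the proof.
\end{enumerate}
Theorem \ref{main} contains the $C^1$ conjugacy rigidity of real hyperbolic manifolds, so any proof needs \cite{BCG} or a substitute. Step (3) is that substitute; we have not found it in the literature.

Several of the ideas come from earlier work. The pairing $\omega$ used below is the symplectic form on the space of geodesics, studied by Kanai \cite{Kan1}, Otal \cite{Ot} and Hamenst\"adt \cite{Ham}. Our charts make explicit the affine structures that Kanai's connection induces on its Lagrangian leaves. Approximating holonomy loops by periodic orbits goes back to Parry \cite{Pa}, and their traces are used by Ceki\'c and Lefeuvre \cite{CL}. The passage from bounded traces to a bounded group is Burnside's argument. Lemma \ref{irred} is an affine variant of the observation of Foulon \cite{Fo} that Butler uses. The diameter one condition on visual metrics is central to work of Biswas \cite{Bi}. Lemma \ref{volume} is an inequality of Blaschke--Santal\'o type, proved by the usual method of symmetrization followed by the Pr\'ekopa--Leindler inequality; see \cite{FM} and, for general costs, \cite{KLR,LMR}.

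In Section \ref{background} we construct the charts. In Section \ref{conformal} we carry out steps (1) and (2). In Section \ref{final} we prove Theorem \ref{main}. Its hypothesis is in force throughout.

\section{Background on the Boundary at Infinity}\label{background}

We recall some standard facts; see \cite{Ba}. Write $v^\pm\in\bM$ for the endpoints of the geodesic of $v\in S\wM$, and $V(p,\xi)$ for the unit vector at $p\in\wM$ pointing to $\xi\in\bM$. Fix $o\in\wM$ and let $b(\cdot,\xi)$ be the Busemann function with $b(o,\xi)=0$ and gradient $-V(\cdot,\xi)$. It is $C^2$ and convex. For $v\in S_p\wM$, the Hessian of $b(\cdot,v^+)$ at $p$ vanishes on $v$ and restricts to a positive definite operator $U(v)$ on $v^\perp$. Along the geodesic of $v$ we have the Riccati equation
\begin{equation}\label{riccati}
U'=U^2+R_v,\qquad R_vw=R(w,v)v.
\end{equation}
We put
\[
Q(v)=\tfrac12\big(U(v)+U(-v)\big).
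\]
Each $\gamma\in\Gamma\setminus\{1\}$ has exactly two fixed points $\gamma^\pm\in\bM$, and $\gamma^k\to\gamma^+$ uniformly on compact sets avoiding $\gamma^-$. The pairs $(\gamma^-,\gamma^+)$ are dense in $\bM\times\bM$.

\subsection{Regularity}
We quote two general results from hyperbolic dynamics.

\begin{thm}[{\cite[Theorem 1.3]{Kal}}]\label{kalinin}
Let $A(x,k)$ be a H\"older $GL(n,\R)$ cocycle over a subshift of finite type. Suppose all eigenvalues of its return matrices at periodic points have modulus one. Then for each $\e>0$ there is $C$ with $\|A(x,k)^{\pm1}\|\le Ce^{\e k}$ for all $x$ and all $k\geq 0$.
\end{thm}

\begin{thm}[\cite{Has}]\label{bunching}
Suppose that a smooth Anosov flow $g^t$ on a closed manifold satisfies, for some $\beta>1$,
\[
\|Dg^t|E^s_v\|\,\|(Dg^t|E^u_v)^{-1}\|\,\max\big\{\|Dg^t|E^u_v\|,\|(Dg^t|E^s_v)^{-1}\|\big\}^{\beta}\longrightarrow0
\]
uniformly in $v$ as $t\to\infty$. Then $E^{cs}$ and $E^{cu}$ are $C^{1+\alpha}$ for some $\alpha>0$.
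\end{thm}

\begin{lem}\label{regular}
The bundles $E^{cs}$ and $E^{cu}$ are $C^{1+\alpha}$ for some $\alpha>0$.
\end{lem}

\begin{proof}
Put $\Lambda=\Lambda(v,t)=|\det Dg^t|E^u_v|^{1/n}$, which grows exponentially in $t$, uniformly in $v$. The cocycle $\Lambda^{-1}Dg^t|E^u$ is H\"older, and its periodic eigenvalues have modulus one. The flow is a H\"older factor of a suspension over a subshift of finite type \cite{Bo}, and the pullback of $E^u$ to the subshift is H\"older trivial. By Theorem \ref{kalinin}, the singular values of $Dg^t|E^u_v$ lie within a factor $Ce^{\e t}$ of $\Lambda$. The invariant symplectic form puts $E^s$ in duality with $E^u$, so those of $Dg^t|E^s_v$ lie within such a factor of $\Lambda^{-1}$. For $\beta=3/2$, the expression in Theorem \ref{bunching} is thus $O(e^{4\e t}\Lambda^{-1/2})$, which tends to zero if $\e$ is small.
\end{proof}

The leaves tangent to $E^{cs}$ in $S\wM$ are the fibers of $v\mapsto v^+$, and each sphere $S_p\wM$ is a transversal meeting every leaf once. So $\bM$ is a $C^{1+\alpha}$ manifold, $\Gamma$ acts on it by $C^{1+\alpha}$ diffeomorphisms, and $V$ is a $C^{1+\alpha}$ map. Write $T_\xi=T_\xi\bM$, and let
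\[
L_v\colon v^\perp\to T_{v^+}
\]
be the derivative at $v$ of the visual map $S_p\wM\to\bM$. Thus $\p_\xi V(p,\xi)=L_v^{-1}$ for $v=V(p,\xi)$.

Suppose that $\gamma$ translates the geodesic of $v$ forward by $\ell$. The map $w\mapsto w^+$ is a local diffeomorphism on the unstable leaf of $v$, and it conjugates $\gamma^{-1}\circ g^\ell$ to $\gamma^{-1}$. Our hypothesis therefore says:
\begin{equation}\label{hyp}
\text{for $\gamma\neq1$, the eigenvalues of $D\gamma(\gamma^+)$ have a common modulus, less than $1$.}
\end{equation}

\subsection{Affine charts}
For $\xi\neq\eta$ define
\[
F(\xi,\eta)=\min_{p\in\wM}\big(b(p,\xi)+b(p,\eta)\big).
\]
By convexity, the minimum is attained exactly on the geodesic from $\xi$ to $\eta$. The function $F$ is symmetric and nonpositive. It is $-2$ times the Gromov product based at $o$.

\begin{lem}\label{charts}
The function $F$ is $C^1$. For each $\xi$, the formula $a_\xi(\eta)=\p_\xi F(\xi,\eta)$ defines a $C^1$ diffeomorphism $a_\xi\colon\bM\setminus\{\xi\}\to T^*_\xi$. Its derivative $\omega_{\xi\eta}\colon T_\eta\to T_\xi^*$ is given by
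\begin{equation}\label{omega}
(\omega_{\xi\eta}Y)(X)=-\tfrac12\big\langle L_{-v}^{-1}X,\;Q(v)^{-1}L_v^{-1}Y\big\rangle
\end{equation}
for any $v$ with $v^-=\xi$ and $v^+=\eta$. In particular $\omega$ is $\Gamma$-invariant, locally H\"older in $(\xi,\eta)$, and satisfies $\omega_{\eta\xi}=\omega_{\xi\eta}^*$.
\end{lem}

\begin{proof}
Along any path $c$ from $p$ to $q$ we have $b(q,\xi)-b(p,\xi)=-\int\langle V(c,\xi),c'\rangle$. Differentiating under the integral shows that $b$ is $C^1$, and that $A_\xi(p):=\p_\xi b(p,\xi)\in T_\xi^*$ is $C^1$ in $p$, with
\begin{equation}\label{dA}
(dA_\xi(w))(X)=-\langle L_{V(p,\xi)}^{-1}X,w\rangle,\qquad w\in T_p\wM .
\end{equation}
The map $v\mapsto(v^-,v^+)$ is a $C^{1+\alpha}$ submersion, because $E^{cu}\cap E^{cs}=E^c$. Take a local section through the given $v$, with footpoint $p=p(\xi,\eta)$. Then $F=b(p,\xi)+b(p,\eta)$ is $C^1$. Since $p$ is a critical point of this sum,
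\begin{equation}\label{aA}
a_\xi(\eta)=A_\xi(p)\quad\text{for every $p$ on the geodesic from $\xi$ to $\eta$.}
\end{equation}
Now vary $\eta$ with velocity $Y$ in the identity $V(p,\xi)+V(p,\eta)=0$. The component of $\dot p$ normal to $v$ satisfies $2Q(v)\dot p^\perp=L_v^{-1}Y$. With \eqref{dA} and \eqref{aA} this gives \eqref{omega} and the properties of $\omega$. In particular $a_\xi$ is a local diffeomorphism.

It remains to prove that $a_\xi$ is bijective. Let now $v=V(p,\xi)$, and let $J_t\colon v^\perp\to(g^tv)^\perp$ be the derivative of the flow of $V(\cdot,\xi)$. It is given by stable Jacobi fields, so $J_t'=-U(g^tv)J_t$ and $\|J_t\|\to0$ as $t\to\infty$. By \eqref{aA} this flow preserves $A_\xi$, so \eqref{dA} gives
\begin{equation}\label{transport}
L_{g^tv}=L_vJ_t^*.
\end{equation}
Consider the maps
\[
\psi_v\colon v^\perp\to v^\perp,\qquad \psi_v(w)=L_v^*\big(A_\xi(\exp_pw)-A_\xi(p)\big).
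\]
They do not depend on $o$, so they are $\Gamma$-equivariant. Moreover $D\psi_v(0)=-I$, and $D\psi_v(w)$ is continuous in $(v,w)$. By compactness of $SM$ there are $r,r'>0$ such that every $\psi_v$ is injective on the ball $B_r$ and $\psi_v(B_r)\supset B_{r'}$.

Apply this to $g^tv$ and let $t\to\infty$. Since $\|L_{g^tv}\|\to0$ by \eqref{transport}, every covector is a value of $A_\xi$, hence of $a_\xi$. Two distinct geodesics ending at $\xi$ converge to the geodesic of $v$. For large $t$ they therefore cross the normal $r$-disc at $g^tv$, at distinct points. So $A_\xi$ takes different values on them, and $a_\xi$ is injective.
\end{proof}

\section{Holonomy and Conformal Structures}\label{conformal}

Parallel translation in the chart $a_\xi$ is the linear map
\[
h^\xi_{\eta\eta'}=\omega_{\xi\eta}^{-1}\,\omega_{\xi\eta'}\colon T_{\eta'}\to T_\eta,\qquad \eta,\eta'\neq\xi .
\]
These maps are $\Gamma$-equivariant and locally H\"older in the three points. A \emph{loop} at $\eta_1$ is a product
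\[
H=h_1\cdots h_N,\qquad h_i=h^{\xi_i}_{\eta_i\eta_{i+1}},\qquad \eta_{N+1}=\eta_1 .
\]
For an invertible matrix $B$ write $\widehat B=|\det B|^{-1/n}B$. Fix a point $\eta_*$, and let $G\subset GL(T_{\eta_*})$ be the group of all $\widehat H$ with $H$ a loop at $\eta_*$.

Any two tangent spaces are joined by some $h^\xi$. So a $G$-invariant subspace or conformal structure on $T_{\eta_*}$ extends to a field on $\bM$ preserved by all the maps $h^\xi$. Such a field is constant in every chart $a_\xi$.

\begin{lem}\label{trace}
Every loop $H$ satisfies $|\tr\widehat H|\le n$.
\end{lem}

\begin{proof}
By continuity and density we may assume $(\xi_i,\eta_i)=(\gamma_i^-,\gamma_i^+)$ for some $\gamma_i\in\Gamma$. Put $P_i=D\gamma_i(\eta_i)$. Choose small closed coordinate balls $D_i$ around $\eta_i$, with $D_{N+1}=D_1$ and $\xi_i\notin D_{i+1}$, and use these coordinates to write linear maps as matrices.

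On $D_{i+1}$ we have $\gamma_i^k\to\eta_i$ and $D\gamma_i^k\to0$ exponentially fast. So for large $k$ the element $\delta_k=\gamma_1^k\cdots\gamma_N^k$ is a contraction of $D_1$, whose fixed point is $x_1=\delta_k^+$. Put $x_{N+1}=x_1$ and $x_i=\gamma_i^kx_{i+1}$. Then $x_i\to\eta_i$ exponentially fast in $k$. Since $\gamma_i$ fixes $\xi_i$ and $\eta_i$, equivariance gives
\[
D\gamma_i^k(x_{i+1})=h^{\xi_i}_{x_i\eta_i}\;P_i^k\;h^{\xi_i}_{\eta_ix_{i+1}} .
\]
By H\"older continuity, the outer factors are exponentially close to $I$ and $h_i$. By \eqref{hyp}, the eigenvalues of $\widehat P_i$ have modulus one, so $\widehat P_i^{\,k}$ grows at most polynomially. Hence
\[
\tau(k):=\tr\big(\widehat P_1^{\,k}\,\widehat h_1\cdots\widehat P_N^{\,k}\,\widehat h_N\big)=\tr\widehat{D\delta_k(x_1)}+o(1).
\]
Applying \eqref{hyp} to $\delta_k$, we get $\limsup_{k\to\infty}|\tau(k)|\le n$.

By the Jordan decomposition, $\tau(k)=\sum_{d=0}^{d_0}k^d\tau_d(k)$ for all $k\geq0$, where each $\tau_d$ is a finite linear combination of sequences $z^k$ with $|z|=1$. Choose $k_l\to\infty$ with $z^{k_l}\to1$ for all the $z$ that occur. If $d_0\geq1$, then $\tau_{d_0}(k)=\lim_l\tau(k+k_l)/k_l^{d_0}=0$ for every $k$. Thus $\tau=\tau_0$, and $\tr\widehat H=\tau(0)=\lim_l\tau(k_l)$ has modulus at most $n$.
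\end{proof}

\begin{lem}\label{irred}
The group $G$ acts irreducibly on $T_{\eta_*}$.
\end{lem}

\begin{proof}
Otherwise there is a field of proper nonzero subspaces which, in each chart $a_\xi$, equals a constant subspace $K_\xi\subset T_\xi^*$. Fix $\xi\neq\zeta$, a nonzero $u\in K_\xi$, and a nonzero linear functional $\lambda$ on $T_\zeta^*$ vanishing on $K_\zeta$. The function $\lambda\circ a_\zeta\circ a_\xi^{-1}$ is a submersion on $T_\xi^*\setminus\{a_\xi(\zeta)\}$. It is constant on each line parallel to $u$ that misses $a_\xi(\zeta)$, and it tends to $\lambda(a_\zeta(\xi))$ at infinity. So it is constant on the complement of a single line. This is impossible since $n\geq2$.
\end{proof}

\begin{lem}\label{conf}
There are Euclidean structures on the spaces $T^*_\xi$ for which all transition maps $a_\zeta\circ a_\xi^{-1}$ are conformal.
\end{lem}

\begin{proof}
The real algebra $\mathcal A$ spanned by $G$ acts faithfully and irreducibly, so it is simple by Wedderburn's theorem. The kernel of the form $\tr(BB')$ on $\mathcal A$ is an ideal not containing $I$, so it is zero. If $B_1,\dots,B_s\in G$ is a basis of $\mathcal A$, the functions $B\mapsto\tr(BB_i)$ are therefore linear coordinates on $\mathcal A$. They are bounded on $G$ by Lemma \ref{trace}. So $G$ has compact closure and preserves an inner product. Its conformal class extends to a conformal structure on $\bM$ that is constant in every chart.
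\end{proof}

We will use Liouville's theorem in the following form: a conformal $C^1$ diffeomorphism of $\R^n\setminus\{0\}$ that tends to $0$ at $0$ is linear. For $n\geq3$ see \cite{Har}; for $n=2$ this is elementary complex analysis.

\begin{prop}\label{mobius}
After the metric of $M$ is multiplied by a constant, the following holds. For each point $\infty\in\bM$ there is a $C^1$ diffeomorphism $\bM\setminus\{\infty\}\to\R^n$ in which
\begin{equation}\label{euclid}
e^{F(x,y)}=\frac{|x-y|^2}{\varphi(x)\varphi(y)}
\end{equation}
for some positive continuous function $\varphi$.
\end{prop}

\begin{proof}
Use $a_\infty$ and Lemma \ref{conf} to identify $\bM$ with $\R^n\cup\{\infty\}$. For $x\in\R^n$ the chart $a_x$ is conformal. Liouville's theorem, applied after inversion at $x$, gives a matrix $B_x\in GL(n,\R)$ with
\begin{equation}\label{gradient}
\nabla_x\big(F(x,y)-F(x,\infty)\big)=a_x(y)-a_x(\infty)=B_x\frac{x-y}{|x-y|^2}.
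\end{equation}
Differentiating in $y$ gives $\omega_{xy}=-B_x\sigma/|x-y|^2$, where $\sigma$ is the reflection in $(x-y)^\perp$. The symmetry $\omega_{yx}=\omega_{xy}^*$ now reads
\[
B_y=\sigma B_x^{*}\sigma .
\]
The right side depends on $y$ only through the line $xy$. Given $y$ and $y'$, we take for $x$ a third point on a line through them and find $B_y=B_{y'}$. So $B_x=B$ is constant, and $\sigma B\sigma=B^*$ for every reflection $\sigma$. Hence $B$ commutes with products of two reflections, and so with $SO(n)$.

At a maximum of $x\mapsto F(x,y)-F(x,\infty)$ on the sphere $|x-y|=1$, equation \eqref{gradient} shows that $x-y$ is an eigenvector of $B$. Since $SO(n)$ is transitive on the unit sphere, $B=\kappa I$ with $\kappa\neq0$. The symmetric function
\[
F(x,y)-F(x,\infty)-F(y,\infty)-\kappa\log|x-y|
\]
thus has zero derivative in $x$, hence also in $y$. It is constant, since $\{x\neq y\}$ is connected. As $F\le0$, we have $\kappa>0$. The number $\kappa$ is the order of vanishing of $e^F$ along the diagonal, so it does not depend on $\infty$. Multiplying all lengths in $M$ by $2/\kappa$ multiplies $F$ by $2/\kappa$ and gives \eqref{euclid}.
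\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

We need two classical inequalities; see \cite{Ga}. The Brunn--Minkowski inequality says that $\vol(\Omega+\Omega')^{1/n}\geq\vol(\Omega)^{1/n}+\vol(\Omega')^{1/n}$ for nonempty bounded open sets in $\R^n$. The Pr\'ekopa--Leindler inequality on $\R$ says that nonnegative integrable functions with $k_1(s)k_2(t)\le k_0(\frac{s+t}2)^2$ for all $s,t$ satisfy $\int k_1\int k_2\le(\int k_0)^2$.

\begin{lem}\label{volume}
If $\varphi\colon\R^n\to(0,\infty)$ is continuous and $\varphi(x)\varphi(y)\geq|x-y|^2$ for all $x,y$, then
\[
\int_{\R^n}\varphi^{-n}\,dx\le\int_{\R^n}(1+|x|^2)^{-n}\,dx=2^{-n}\vol(S^n).
\]
\end{lem}

\begin{proof}
The function $f=\varphi^{-n}$ is $O(|x|^{-2n})$ at infinity. Let $f^*(|x|)$ be its symmetric decreasing rearrangement. If $0<c<f^*(r)$ and $0<c'<f^*(r')$, then the sets $\{f>c\}$ and $\{f>c'\}$ have at least the volumes of balls of radii $r$ and $r'$. Their difference set lies in the ball of radius $(cc')^{-1/(2n)}$. By Brunn--Minkowski, this radius is at least $r+r'$. Hence
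\[
f^*(r)f^*(r')\le(r+r')^{-2n}.
\]
For $k(t)=e^{nt}f^*(e^t)$ this says $k(s)k(-t)\le(2\cosh\frac{s+t}2)^{-2n}$. By Pr\'ekopa--Leindler, $\int k\le\int(2\cosh t)^{-n}dt$. Multiplied by $\vol(S^{n-1})$, these two integrals are the two integrals in the statement, written in polar coordinates.
\end{proof}

Scale the metric as in Proposition \ref{mobius}. For $p\in\wM$, define the visual distance $\rho_p$ by
\[
\rho_p(\xi,\eta)^2=e^{F(\xi,\eta)-b(p,\xi)-b(p,\eta)}.
\]
It does not depend on $o$. By the definition of $F$ we have $\rho_p\le1$, with equality when $p$ is on the geodesic from $\xi$ to $\eta$. In any of the charts of Proposition \ref{mobius},
\begin{equation}\label{rho}
\rho_p(x,y)^2=\frac{|x-y|^2}{\varphi_p(x)\varphi_p(y)},\qquad\varphi_p(x)=\varphi(x)e^{b(p,x)}.
\end{equation}
For a curve $c$ in $\bM$ with $c'(0)=X$, put $|X|_p=\lim_{s\to0}2\rho_p(c(0),c(s))/|s|$. In a chart this is $2|X|/\varphi_p(x)$. We obtain a continuous, $\Gamma$-equivariant family of Riemannian metrics $|\cdot|_p$ on $\bM$. For $v\in S_p\wM$, let $j(v)=|\det L_v|$, computed using $|\cdot|_p$. This is a positive continuous function on $SM$. Let $\mu$ be the Liouville probability measure, which is invariant under $g^t$ and under $v\mapsto-v$.

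\begin{lem}\label{three}
We have
\[
\text{\rm(a)}\ \ j(v)\,j(-v)\det Q(v)=1,\qquad
\text{\rm(b)}\ \ \int\tr Q\,d\mu=n,\qquad
\text{\rm(c)}\ \ \int j\,d\mu\le1 .
\]
\end{lem}

\begin{proof}
(a) Let $v\in S_p\wM$, and choose a chart containing $x=v^-$ and $y=v^+$. By \eqref{euclid}, $\omega_{xy}=-2\sigma/|x-y|^2$ with $\sigma$ a reflection. Since $\rho_p(x,y)=1$, we have $\varphi_p(x)\varphi_p(y)=|x-y|^2$. So in the $|\cdot|_p$-orthonormal frames $\frac12\varphi_p(x)e_i$ and $\frac12\varphi_p(y)e_i$, the matrix of $\omega_{xy}$ is $-\frac12\sigma$. Now take absolute values of determinants in \eqref{omega}.

(b) When $p$ moves a distance $t$ toward $v^+$, the function $b(p,v^+)$ drops by $t$, so the metric $|\cdot|_p$ on $T_{v^+}$ is multiplied by $e^t$. With \eqref{transport} and $J_t'=-UJ_t$, this gives
\[
\log j(g^tv)-\log j(v)=nt-\int_0^t\tr U(g^sv)\,ds .
\]
Integrating against $\mu$ gives $\int\tr U\,d\mu=n$. Invariance under $v\mapsto-v$ gives (b).

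(c) By \eqref{rho} and $\rho_p\le1$, Lemma \ref{volume} applies to $\varphi_p$. Since $j$ is the Jacobian of the visual map,
\[
\int_{S_p\wM}j(v)\,dv=\vol(\bM,|\cdot|_p)=2^n\int_{\R^n}\varphi_p^{-n}\,dx\le\vol(S^n).
\]
Average this over $p\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t>0$ we have $\log t\le t-1$, with equality only at $t=1$. Applying this to the eigenvalues of $Q$ and then to $j$, and using Lemma \ref{three}, we get
\[
0\le\int\big(\tr Q-n-\log\det Q\big)\,d\mu=2\int\log j\,d\mu\le2\int(j-1)\,d\mu\le0 .
\]
The first integrand is continuous and nonnegative, so it vanishes. Thus $Q=I$ everywhere.

Along a geodesic write $U=U(g^tv)$ and $\bar U=U(-g^tv)$. By \eqref{riccati}, $U'=U^2+R_v$ and $-\bar U'=\bar U^2+R_v$. Since $U+\bar U=2I$ is parallel, subtracting gives $U^2=\bar U^2$. Both operators are positive definite, so $U=\bar U=I$. Now \eqref{riccati} gives $R_v=-I$ on $v^\perp$ for every $v$. The rescaled metric therefore has constant curvature $-1$.
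\end{proof}

\end{document}
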